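\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts}
\def\oM{{\overline{\mathcal{M}}}}
\def\A{{\mathcal{A}}}
\def\cD{{\mathcal{D}}}
\def\cS{{\mathcal{S}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\bN{{\mathbf{N}}}
\def\DR{\mathrm{DR}}
\def\d{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\vphi{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Witten's class on ramification cycles]{Closed formulas for Witten's class on two-pointed ramification cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integrals of Witten's $r$-spin class and $\psi$-classes over two-pointed (double) ramification cycles, for all $r\geq 3$ and in all genera. First, we express the integrals with one $\psi$-class via averages of traces of Calogero--Moser matrices. Then we evaluate these averages by residues. This solves the recursion by which Shadrin computed these integrals. Finally, we obtain a formula for an arbitrary monomial in $\psi$-classes.
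\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{sh}, Shadrin gave an algorithm for the $r$-spin intersection numbers with one descendant. It has two steps. The first one \cite[Theorem~4]{sh} is an explicit alternating sum, which reduces these numbers to the integrals
\begin{equation}\label{intro}
\int_{\DR_g(a_0,\dots,a_n)}\psi_0^d\,W_g(m_0,\dots,m_n),\qquad a_1,\dots,a_n>0,
\end{equation}
of Witten's class over two-pointed ramification cycles. The second one \cite[Theorems~5 and~6]{sh} is a recursion of cut-and-join type, which lowers $d$ by one and ends at certain integrals in genera zero and one.

In this paper, we solve this recursion. We also remove the restriction on the signs of the $a_i$ and the restriction to one $\psi$-class.

\subsection{Earlier results}

Shadrin and Zvonkine~\cite{sz} found the initial values in genus one and extended the algorithm to several descendants. The integrals over the whole moduli space are governed by Witten's conjecture, proved in~\cite{fsz}.

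For the integrals over ramification cycles, less is known. If $r=2$, then Witten's class is equal to $1$, and Buryak, Shadrin, Spitz, and Zvonkine~\cite{bssz} proved that the integral~(\ref{intro}), with $d=2g-2+n$, is the coefficient of $z^{2g}$ in
\begin{equation*}
\frac{\cS(a_1z)\dots\cS(a_nz)}{\cS(z)},\qquad \cS(z)=\frac{\sinh(z/2)}{z/2}.
\end{equation*}
They also gave a formula for any monomial in $\psi$-classes.

For $r\geq 3$, the integrals~(\ref{intro}) are the coefficients of the Hamiltonian densities of the dispersionless quantum $r$-spin hierarchy of Buryak and Rossi~\cite{br}. These densities are computed recursively; see~\cite{bdgr2} for $r=3,4$, and~\cite{bg,bls} for related integrals. One can also multiply the sums over stable graphs known for the two classes~\cite{jppz,ppz} and apply the Witten--Kontsevich theorem at each vertex. As far as we know, no closed formula valid in all genera has been found for any $r\geq 3$.

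\subsection{One $\psi$-class}

We write down a polynomial in traces of two $M\times M$ Calogero--Moser matrices and average it over the punctual Hilbert scheme of $M$ points. The result is a polynomial in $M$ of degree at most $g$. Up to an explicit factor, the coefficient of $M^g$ is the integral~(\ref{intro}), for arbitrary integers $a_i$ (Theorem~\ref{thm1}). The case $a_i=0$ gives the integrals of $\lambda_g\psi_0^dW_g$.

In the setting of~\cite{sh}, we evaluate this average. The integral~(\ref{intro}) becomes a sum of $g+1$ residues of explicit rational functions (Theorem~\ref{thm2}). This formula involves no recursion and no intersection numbers, not even those in genus zero.

For the proof, we add a marked point with label $1$. This gives an equation in which only the three- and four-point numbers of genus zero appear. The matrix average satisfies the same equation because a certain matrix has rank one. We then show that the equation has very few solutions which are polynomial in the $a_i$.

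\subsection{Several $\psi$-classes}

Theorem~\ref{thm3} expresses the integral of $W_g$ times any monomial in $\psi$-classes via the numbers of Theorem~\ref{thm1}, as a sum over permutations. Thus both formulas of~\cite{bssz} have counterparts for every $r$. We do not treat additional Hodge classes, which enter the quantum hierarchy with dispersion.

\subsection{Organization of the paper}

Sections~2 and~3 contain the definitions of the intersection numbers and of the matrix average. Theorems~\ref{thm1} and~\ref{thm2} are stated in Section~4. In Section~5, we find relations which determine the average. The two theorems are proved in Sections~6 and~7. Section~8 deals with several $\psi$-classes. In the appendix, we compare our formulas with numbers computed in~\cite{sh,sz}.

\section{Definition of the intersection numbers}

We fix $r\geq 3$. By $[y^k]f$ we denote the coefficient of $y^k$ in $f$.

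\subsection{Witten's class}

For labels $m_i\in\{0,\dots,r-2\}$, Witten's class $W_g(m_1,\dots,m_k)$ on $\oM_{g,k}$ has complex degree
\begin{equation*}
D=\frac{(r-2)(g-1)+\sum m_i}{r}.
\end{equation*}
It vanishes if $D$ is not an integer. These classes form a cohomological field theory: they factorize on the boundary, with labels $m$ and $r-2-m$ at the two branches of a node, and adding a point with label $0$ is the pull-back. If $g=0$ and $D=k-3$, then \cite[Theorem~2]{ppz}
\begin{equation}\label{sl2}
\int_{\oM_{0,k}}W_0(m_1,\dots,m_k)=\frac{(k-3)!}{r^{k-3}}
\dim\Big(\bigotimes_{i=1}^k\mathrm{Sym}^{r-2-m_i}\C^2\Big)^{SL_2}.
\end{equation}
We put $\Omega_g=(-r)^DW_g$. These classes have the same factorization properties.

\subsection{Two-pointed ramification cycles}

Let $a_i$ be integers with zero sum. The cycle $\DR_g(a_1,\dots,a_k)$ is the push-forward to $\oM_{g,k}$ of the virtual class of rubber maps to $\C\mathrm{P}^1$ with zeros and poles of orders $a_i$. It has codimension $g$, and it is a polynomial in the $a_i$ of degree at most $2g$~\cite{jppz,sp}. Its restriction to a divisor with a separating node is the product of the two corresponding cycles.

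For a splitting $I\sqcup J$ of the marked points, we put
\begin{equation*}
\cD(I|J)=\sum\frac{k_1\cdots k_p}{p!}\,
\DR_{g_1}(a_I,-k_1,\dots,-k_p)\boxtimes\DR_{g_2}(a_J,k_1,\dots,k_p).
\end{equation*}
Here $p\geq 1$, $k_i\geq 1$, $g_1+g_2+p-1=g$, both components are stable, and $\boxtimes$ means gluing at $p$ pairs of points. We use three facts from \cite[Theorems~4, 5 and Corollary~2.2]{bssz}. First, if $a_s\ne0$, then $\psi_s\DR_g$ is a linear combination of such glued cycles. Second, if $a_s=-N$ is the only negative multiplicity and $a_l=0$, then
\begin{equation}\label{split1}
N\psi_s\DR_g=\sum_{l\in I,\ s\in J}\cD(I|J).
\end{equation}
Third, if $a_s,a_t\neq0$, then
\begin{equation}\label{split2}
(a_s\psi_s-a_t\psi_t)\DR_g=\sum_{s\in I,\ t\in J}\big(\cD(I|J)-\cD(J|I)\big).
\end{equation}

\subsection{The numbers $I_g$}

Let $n\geq1$, $2g-1+n>0$, and $N=a_1+\dots+a_n$. We define
\begin{equation*}
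I_g=I_g\big(m_0;(m_1,a_1),\dots,(m_n,a_n)\big)=
\int_{\DR_g(-N,a_1,\dots,a_n)}\frac{\Omega_g(m_0,\dots,m_n)}{1-\psi_0}.
\end{equation*}
Only $\psi_0^d$ with $d=2g-2+n-D$ contributes.

If all $a_i$ are positive, then $I_g=(-r)^DS^d_{g,m_0}(\prod\eta_{m_i,a_i})$ in the notation of~\cite{sh}, where the cycle is defined as a closure. Indeed, \cite[Theorem~4]{bssz} gives the same recursion. The initial values agree too: in genus one the two cycles differ by the divisor of unmarked elliptic tails, over which $W_1$ integrates to zero.

\section{Calogero--Moser matrices}

\subsection{The average}

For $M\times M$ matrices, we put $\tr=\Tr/M$. Let $C_M$ be the space of quadruples $(P,Q,v,v')$, taken modulo $GL_M$, where $P$ and $Q$ are traceless matrices, $v$ is a column, $v'$ is a row, and
\begin{equation*}
[P,Q]+vv'=1.
\end{equation*}
It is a smooth variety of dimension $2M-2$ with the symplectic form $\omega=\Tr(dP\wedge dQ+dv\wedge dv')$, see~\cite{kks,wi}.

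The Hilbert scheme of $M$ points in $\C^2$ is the K\"ahler quotient
\begin{equation*}
\big\{(B_1,B_2,v)\ :\ [B_1,B_2]=0,\ [B_1,B_1^*]+[B_2,B_2^*]+vv^*=1\big\}/U(M).
\end{equation*}
The triples with nilpotent $B_1,B_2$ form the punctual Hilbert scheme $\mathcal{H}_M$, a projective variety of dimension $M-1$, see~\cite{na}. As in~\cite{na,wi}, we map it to $C_M$ by $P=B_1+B_2^*$, $Q=B_1^*-B_2$, $v'=v^*$. For a regular function $F$ on $C_M$, we put
\begin{equation*}
\la F\ra_M=\int_{\mathcal{H}_M}F\,\omega^{M-1}\Big/\int_{\mathcal{H}_M}\omega^{M-1}.
\end{equation*}

The denominator is not zero. Indeed, the pull-back of $\omega$ is a nonzero multiple of the K\"ahler form plus a combination of $d\Tr(B_1dB_2)$ and its conjugate. The last two forms vanish on $\mathcal{H}_M$, since holomorphic $1$-forms on its resolution are closed.

The form $\{F,G\}\,\omega^{M-1}$ is exact. Hence
\begin{equation}\label{stokes}
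\la\{F,G\}\ra_M=0.
\end{equation}
Taking $G=\Tr PQ$, we see that a product of traces has zero average unless its degrees in $P$ and in $Q$ are equal. So the average is also defined for invariant polynomials in $P$ which are formal power series in $Q$. (One can replace $(P,Q)$ by $(P/\epsilon,\epsilon Q)$ and work with Laurent series in $\epsilon$.)

\subsection{The matrices $x$ and $Z$}

We put
\begin{equation}\label{xZ}
x=\cS(\ad Q)^{-1}P,\qquad Z=e^Q.
\end{equation}
Note that $\tr x=0$. By $\delta$ we denote the derivation $x\mapsto0$, $Z\mapsto Zx$. By $\delta_c$, $c\geq0$, we denote the derivation $x\mapsto Z^c$, $Z\mapsto0$.

\begin{lemma}\label{lem-inv}
The matrix $Z-[x,Z]$ has rank one. For any polynomial $F$ in traces of words in $x$ and $Z$, and any $c\geq 1$,
\begin{equation*}
\la\delta F\ra_M=0,\qquad \la\delta_cF\ra_M=\la\tr Z^c\cdot\delta_0F\ra_M.
\end{equation*}
\end{lemma}

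\begin{proof}
We have $Z^{-1/2}[x,Z]Z^{-1/2}=-\ad Q\,\cS(\ad Q)x=[P,Q]$. Hence $Z-[x,Z]=Z^{1/2}vv'Z^{1/2}$.

Next, $Z^{-1/2}dZ\,Z^{-1/2}=\cS(\ad Q)dQ$. Since $\cS$ is even, $\Tr(P\,dQ)=\Tr(x'Z^{-1}dZ)$, where $x'=Z^{-1/2}xZ^{1/2}$. So $(P,Q)\mapsto(x',Z)$ is a formal symplectic map to $T^*SL_M$, and the pair $(x',Z)$ is conjugate to $(x,Z)$. On $T^*SL_M$, the Hamiltonian fields of $\Tr x^2/2$ and $\Tr Z^c/c$ are, up to sign, $\delta$ and $\delta_c-\tr Z^c\cdot\delta_0$. It remains to apply~(\ref{stokes}).
\end{proof}

\section{Formulas for one $\psi$-class}

\subsection{The integrand}

Let $X$ and $h$ be scalar variables. For a nonempty $J\subset\{1,\dots,n\}$, we put $l_J=r-\sum_{i\in J}(r-1-m_i)$ and
\begin{equation*}
V_J=\frac1{l_J}\Big[\prod_{i\in J}\varepsilon_i\Big]
\tr\Big(X+hx+\sum_{i\in J}\varepsilon_iZ^{a_i}\Big)^{l_J}.
\end{equation*}
If $l_J<|J|$, we put $V_J=0$. For example, $V_{\{i\}}=\tr\big(Z^{a_i}(X+hx)^{m_i}\big)$. The integrand is
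\begin{equation}\label{theta}
\Theta=\exp\Big(\frac{\tr(X+hx)^r-X^r}{r}\Big)\sum_{\pi}\prod_{J\in\pi}V_J,
\end{equation}
where $\pi$ runs over the partitions of the set $\{1,\dots,n\}$. It is a power series in $h$ whose coefficients are polynomials in $X$.

For $0\leq m\leq r-2$, we define a linear form $E_m$ on polynomials in $X$ by
\begin{equation*}
E_m\big(X^{r-2-m+lr}\big)=(-1)^l\prod_{i=1}^l(ir-1-m),\qquad l\geq0,
\end{equation*}
and by zero on the other monomials. For every polynomial $f$,
\begin{equation}\label{byparts}
E_m(f'+X^{r-1}f)=0.
\end{equation}

\subsection{The matrix formula}

\begin{theorem}\label{thm1}
Let $a_1,\dots,a_n$ be arbitrary integers, and let $x$ and $Z$ be given by~(\ref{xZ}). Then $[h^{2g}]E_{m_0}\la\Theta\ra_M$ is a polynomial in $M$ of degree at most $g$, and
\begin{equation*}
I_g=(-1)^g\,[h^{2g}M^g]\,E_{m_0}\la\Theta\ra_M.
\end{equation*}
\end{theorem}

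In particular, matrices of sizes $1,\dots,g+1$ suffice, whatever $r$, $n$, and the $a_i$ are.

\subsection{The residue formula}

Now let all $a_i\geq0$ and $N\geq1$. Consider the $N\times N$ matrices
\begin{equation}\label{cauchy}
x=\mathrm{diag}(x_1,\dots,x_N),\qquad Z_{ij}=\frac{\rho_j}{1-x_i+x_j},
\end{equation}
and the function
\begin{equation*}
\Delta=\prod_{i<j}\frac{(x_i-x_j)^2}{(x_i-x_j)^2-1}.
\end{equation*}
For $\nu\geq1$, let $\Theta_\nu$ be the expression~(\ref{theta}) for these matrices, with the following meaning of $\tr$. In the factors $V_J$ with $\sum_{i\in J}a_i>0$ it is $-\Tr/(\nu N)$. In the other factors and in the exponent it is $\Tr/N$.

On the hyperplane $\sum x_i=0$ we use the coordinates $s_i=x_{i+1}-x_i-1$. By $\Res$ we denote the coefficient of $1/(s_1\cdots s_{N-1})$ in the Laurent expansion at $s=0$. Near this point, our functions have poles only along the hyperplanes $s_i=0$.

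\begin{theorem}\label{thm2}
If all $a_i\geq0$ and $N\geq1$, then
\begin{multline*}
I_g=\sum_{\nu=1}^{g+1}
\frac{(-1)^{N+g+1-\nu}\,(\nu!)^N\,N^{N\nu-g}}{(\nu-1)!\,(g+1-\nu)!\,(N\nu-1)!}\\
\cdot\Res\Big(\Delta^\nu\,[h^{2g}\rho_1\cdots\rho_N]\,E_{m_0}\Theta_\nu\Big).
\end{multline*}
\end{theorem}

Since $I_g$ is a polynomial in the $a_i$ of degree at most $2g$, its values for other signs follow by interpolation.

\section{Relations for the average}

\subsection{An identity for matrices}

Let $x$ and $Z$ be square matrices of any size such that $R=Z-[x,Z]$ has rank one. Let $M$ be any nonzero number, and let $K,\xi_0,\xi_1,\dots$ be variables. We put $\xi(Z)=\sum\xi_aZ^a$, $\d_a=\d/\d\xi_a$, and
\begin{equation*}
\beta=-\frac1M\Tr\log\Big(1-\frac{x+\xi(Z)}K\Big).
\end{equation*}
This is a series in $1/K$. Determinants of this kind are familiar as tau-functions of the KP hierarchy, see~\cite{wi}.

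\begin{lemma}\label{lem-rank}
We have
\begin{multline}\label{rank}
\delta\beta=\sum_{a\geq1}a\Big(K\xi_a-\frac12\sum_{b+c=a}\xi_b\xi_c\Big)\d_a\beta
-\sum_{a\geq1}a\xi_a\frac{\Tr Z^a}M\\
+\frac12\sum_{b,c\geq1}bc\,\xi_{b+c}\big(M\,\d_b\beta\,\d_c\beta-\d_b\d_c\beta\big).
\end{multline}
\end{lemma}

\begin{proof}
Put $L=K-x-\xi(Z)$ and $G=L^{-1}$. Then $M\d_a\beta=\Tr(Z^aG)$ and $M\d_b\d_c\beta=\Tr(Z^bGZ^cG)$. Also
\begin{equation*}
M\delta\beta=\sum_a\xi_a\sum_{b=1}^a\Tr(Z^bxZ^{a-b}G).
\end{equation*}
We substitute $x=K-\xi(Z)-L$. The part $K-\xi(Z)$ gives the first sum in~(\ref{rank}). It remains to prove that
\begin{multline}\label{rank2}
\sum_{b=0}^a\big(\Tr Z^a-\Tr(Z^bLZ^{a-b}G)\big)\\
=\frac12\sum_{b+c=a}bc\big(\Tr(Z^bG)\Tr(Z^cG)-\Tr(Z^bGZ^cG)\big);
\end{multline}
the term $b=0$ on the left is zero.

Put $Y=(1-\lambda Z)^{-1}$ and $U=\lambda ZY^2=\sum b\lambda^bZ^b$. Since $[L,Z]=R-Z$, the matrix $R'=U+[L,Y]=\lambda YRY$ has rank one. Hence $(\Tr R'G)^2=\Tr(R'GR'G)$. We have $\Tr R'G=\Tr UG$. Using $G[L,Y]G=[Y,G]$ and $[U,Y]=0$, we get
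\begin{equation*}
\Tr(R'GR'G)=\Tr(UGUG)+2\Tr Y^2-2\Tr(YLYG).
\end{equation*}
The coefficient of $\lambda^a$ gives~(\ref{rank2}).
\end{proof}

\subsection{The algebra of traces}

Let $\A$ be the polynomial algebra over $\Q$ in symbols $T_d(\alpha)$. Here $d\geq0$, and $\alpha=(a_1,\dots,a_j)$, $j\geq0$, is an unordered list of positive integers, which we call \emph{entries}. We put $T_0(\emptyset)=1$. The symbol has \emph{degree} $d$ and \emph{weight} $|\alpha|=\sum a_i$. By $\A_N$ we denote the part of weight $N$.

The symbol $T_d(\alpha)$ stands for the normalized trace of the product of $Z^{a_1},\dots,Z^{a_j}$ and $d$ copies of $x$, averaged over all orders of the factors. Accordingly, we define derivations of $\A$ by
\begin{equation*}
\delta_0T_d(\alpha)=d\,T_{d-1}(\alpha),\qquad
\delta_cT_d(\alpha)=d\,T_{d-1}(\alpha,c),\quad c\geq1.
\end{equation*}
For $j\geq1$, we have
\begin{equation*}
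\d_{a_1}\cdots\d_{a_j}\beta\big|_{\xi=0}=\sum_{d\geq0}\frac{(d+j-1)!}{d!}\,\frac{T_d(\alpha)}{K^{d+j}}.
\end{equation*}
So the coefficients of~(\ref{rank}), together with $\delta T_d(\emptyset)=0$, define a derivation of $\A$ of the form
\begin{equation*}
\delta=\delta^++M\delta'+\delta''.
\end{equation*}
The derivations $\delta^+,\delta',\delta''$ do not depend on $M$ and preserve the weight. The last two lower the degree by one. The first one is
\begin{equation}\label{deltaplus}
\delta^+T_d(\alpha)=\frac{d+j}{d+1}\,|\alpha|\,T_{d+1}(\alpha)
-\frac1{d+1}\sum_{i<l}(a_i+a_l)\,T_{d+1}(\alpha^{il}),
\end{equation}
where $\alpha^{il}$ is obtained from $\alpha$ by replacing $a_i$ and $a_l$ with their sum.

We call a linear form $\vphi$ on $\A_N$ \emph{$M$-admissible} if it vanishes on all elements of weight $N$ of the form
\begin{equation}\label{adm}
\big(T_0(\alpha)-T_0(|\alpha|)\big)F,\qquad \delta F,\qquad \delta_cF-T_0(c)\,\delta_0F,
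\end{equation}
where $\alpha\neq\emptyset$ and $c\geq1$. By Lemmas~\ref{lem-inv} and~\ref{lem-rank}, the form $\la\cdot\ra_M$ is $M$-admissible. It is equal to $1$ on every monomial of degree zero.

\subsection{The relations determine the average}

\begin{lemma}\label{lem-adm}
Let $N\geq1$, and let $F\in\A_N$ have degree $e$. There is a polynomial $p_F(M)$ of degree at most $e/2$ such that
\begin{equation*}
\vphi(F)=p_F(M)\,\vphi(T_0(N))
\end{equation*}
for every $M$ and every $M$-admissible $\vphi$. In particular, $\la F\ra_M=p_F(M)$.
\end{lemma}

\begin{proof}
Let $\mathcal{U}\subset\A_N$ be spanned by the elements~(\ref{adm}) with $\delta$ replaced by $\delta^+$. This subspace is graded by degree and does not depend on $M$. It is enough to prove that $\A_N=\mathcal{U}+\Q\, T_0(N)$. Indeed, $\vphi(\delta^+F)=-\vphi(M\delta'F+\delta''F)$, and the argument on the right has degree smaller by two. So the lemma follows by induction on $e$.

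Let $\chi$ be a linear form vanishing on $\mathcal{U}$ and on $T_0(N)$. We show that it vanishes on every monomial. We use induction on the total number $n\geq1$ of entries and, for fixed $n$, on the number $p$ of factors without entries. Put $O(k;\alpha)=\sum_dT_d(\alpha)k^d/d!$. For nonempty lists $\alpha_1,\dots,\alpha_q$ of lengths $j_1,\dots,j_q$ with $\sum j_i=n$, consider the series
\begin{equation*}
f=\chi\Big(\prod_{i=1}^qO(k_i;\alpha_i)\prod_{l=1}^pO(k'_l;\emptyset)\Big).
\end{equation*}

By~(\ref{deltaplus}), up to terms with fewer entries,
\begin{equation*}
\delta^+O(k;\alpha)=|\alpha|\Big(\frac{\d O}{\d k}+(j-1)\frac{O-T_0(\alpha)}k\Big).
\end{equation*}
If $j\geq2$, then $T_0(\alpha)$ can be replaced by $T_0(|\alpha|)$, which also has fewer entries. Hence
\begin{equation}\label{transl}
\sum_{i=1}^q|\alpha_i|\frac{\d}{\d k_i}\Big(f\prod_{l=1}^qk_l^{j_l-1}\Big)=0.
\end{equation}
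All $|\alpha_i|$ are positive. So a solution of~(\ref{transl}) which vanishes on one hyperplane $k_i=0$ is zero. Thus $f=0$ if some $j_i\geq2$.

Now let $\alpha_i=(a_i)$ and $q=n$. By~(\ref{transl}), we only need $f|_{k_n=0}=0$. If $n=1$ and $p=0$, this is the condition $\chi(T_0(N))=0$. Otherwise we apply the last relation in~(\ref{adm}), with $c=a_n$, to the product without its $n$th factor. We have $\delta_cO(k;\alpha)=kO(k;\alpha,c)$ and $\delta_0O=kO$. Every term produced by $\delta_c$ has either a list of length two or only $p-1$ factors without entries. So $\chi$ vanishes on it, and we are left with
\begin{equation*}
(k_1+\dots+k_{n-1}+k_1'+\dots+k_p')\,f|_{k_n=0}=0.\qedhere
\end{equation*}
\end{proof}

Consider a monomial of degree $e$, and let its entries be arbitrary integers. Its degree in $P$ is $e$, and $Z^a=e^{aQ}$. So its average is a polynomial in the entries of degree at most $e$. Interpolating from positive entries, we see that this average is always a polynomial in $M$ of degree at most $e/2$. (For a monomial without entries, insert the factor $\tr Z^0=1$.) This proves the first statement of Theorem~\ref{thm1}.

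\section{Proof of Theorem~\ref{thm1}}

In Sections~\ref{eq-geom} and~\ref{eq-matr}, we show that both sides of the formula satisfy one differential equation. In Section~\ref{unique}, we describe its polynomial solutions. In Sections~\ref{initial} and~\ref{end}, we compare the initial values.

\subsection{An equation for the intersection numbers}\label{eq-geom}

We introduce variables $u^m_a$ of weight $a$, where $a\geq0$ and $0\leq m\leq r-2$. We put $t=u^1_0$. Let $e_0,\dots,e_{r-2}$ be the basis of $\C^{r-1}$. Consider the series
\begin{equation*}
\Psi=\sum_{g\geq0}\hbar^g\Psi_g=\sum u_a^me_m+\sum\frac{\hbar^g}{n!}\,I_g\;
u_{a_1}^{m_1}\cdots u_{a_n}^{m_n}\,e_{r-2-m_0},
\end{equation*}
in which we keep only the terms of positive weight. Let $\bN$ multiply each monomial by its weight. We put $u_a^{-1}=0$ and define
\begin{align*}
H_1&=\sum_{a,m}a\Big(u_a^{m-1}-\frac12\sum_{b+c=a}\ \sum_{m'+m''=m+r-1}u_b^{m'}u_c^{m''}\Big)\frac{\d}{\d u_a^m},\\
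H_2&=\sum_{b,c\geq1}\ \sum_{m'+m''\leq r-3}bc\;u_{b+c}^{m'+m''+1}\frac{\d^2}{\d u_b^{m'}\d u_c^{m''}}.
\end{align*}
The next lemma is an explicit form of one of the recursions of~\cite{br}.

\begin{lemma}\label{lem-geom}
The series $\Psi$ satisfies the equation
\begin{equation}\label{main-eq}
\bN\frac{\d\Psi}{\d t}=\Big(H_1-\frac\hbar2H_2\Big)\Psi.
\end{equation}
\end{lemma}

\begin{proof}
Consider the integral of $\Omega_{g_1}(1,q_1,\dots,q_k)$, $k\geq1$, over a two-pointed ramification cycle. The dimension condition is
\begin{equation*}
\sum_{i=1}^k(r-q_i)=r+3-g_1(r+2).
\end{equation*}
Since $r-q_i\geq2$, it forces $g_1=0$. Then $\sum(r-2-q_i)=r+3-2k$. The space of invariants in~(\ref{sl2}) is zero if this sum is less than $r-3$, that is, if $k\geq4$. For $k=2$ and $k=3$ it is one-dimensional, and the integral equals $1$ and $-1$, respectively.

The derivative in $t$ adds a point $l$ with label $1$ and multiplicity $0$. We write $1/(1-\psi_0)=1+\psi_0/(1-\psi_0)$ and apply~(\ref{split1}) to the second term. By the above, the component containing $l$ is rational, and there are three possibilities for its other special points. One marked point and one node give the first term of $H_1$. Two marked points and one node give the second term of $H_1$. One marked point and two nodes give $-\hbar H_2/2$. So we obtain the right-hand side of~(\ref{main-eq}), except for $H_1\sum u_a^me_m$. By the same three- and four-point values, this is the contribution of the term $1$.
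\end{proof}

\subsection{The same equation for the average}\label{eq-matr}

Let $x$ and $Z$ be given by~(\ref{xZ}). In this subsection,
\begin{equation*}
\beta=-\tr\log\Big(1-\frac{X+hx+\xi(Z)}K\Big).
\end{equation*}
After taking derivatives in the $\xi_a$, we substitute $\xi_a=\sum_mu_a^mK^{m+1-r}$. We put $V=[K^{-r}]\beta$. (For $M=1$, this is the superpotential of~\cite{dvv} in flat coordinates.) At $u=0$, the value of $V$ is $\tr(X+hx)^r/r$, and its derivative in the variables $u_{a_i}^{m_i}$, $i\in J$, is $V_J$. So the expressions $\Theta$ are the derivatives of $e^{V-X^r/r}$ at $u=0$.

By Section~5, the averages contain only monomials $h^eM^k$ with $e\geq2k$. By $\lim$ we denote the map which takes $h^{2g}M^g$ to $(-\hbar)^g$ and takes the other such monomials to zero. Let $\Phi=\sum\hbar^g\Phi_g$ be the part of positive weight of
\begin{equation*}
\sum_me_{r-2-m}\,E_m\lim\big\la e^{V-X^r/r}\big\ra_M.
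\end{equation*}
Both sides of the formula in Theorem~\ref{thm1} are polynomials in the $a_i$. So it is enough to prove that $\Psi=\Phi$.

\begin{lemma}\label{lem-matr}
The series $\Phi$ satisfies~(\ref{main-eq}).
\end{lemma}

\begin{proof}
We write $\d_a\beta=\sum_{m\geq0}V_{a,m}K^{-m-1}$. Then $V_{a,m}=\d V/\d u_a^m$ for $m\leq r-2$, and $hV_{a,r-1}=\delta_aV$. Since $\xi_a=O(1/K)$, we have
\begin{equation}\label{Vt}
\d V/\d t=V_{0,1}=\tr(X+hx)=X.
\end{equation}

We apply Lemma~\ref{lem-rank} with $K$, $\xi_0$, $\xi_a$ replaced by $K/h$, $(X+\xi_0)/h$, $\xi_a/h$. We multiply the result by $h$, substitute the values of the $\xi_a$, and take the coefficient of $K^{-r}$. The second sum in~(\ref{rank}) does not contribute, and we get
\begin{multline}\label{deltaV}
h\,\delta V=H_1V-X\,\bN V+\sum_aa\,u_a^{r-2}V_{a,r-1}\\
+\frac{Mh^2}2\sum bc\;u_{b+c}^{m'+m''+1}V_{b,m'}V_{c,m''}+h^2V'.
\end{multline}
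Here $V'$ comes from $\d_b\d_c\beta$. Its coefficients are polynomials in $X$ and in the $h^dT_d(\alpha)$, independent of $M$.

We multiply~(\ref{deltaV}) by $e^{V-X^r/r}$ and apply $E_m\lim\la\cdot\ra_M$. The left-hand side gives zero by Lemma~\ref{lem-inv}. By the same lemma,
\begin{equation*}
\la V_{a,r-1}e^V\ra_M=\frac{\d}{\d X}\la\tr Z^a\cdot e^V\ra_M,
\end{equation*}
so the third term on the right gives zero by~(\ref{byparts}). The last term is killed by $\lim$, and $Mh^2$ turns into $-\hbar$.

Finally, $H_2V=0$. Indeed, $\d^2V/\d u_b^{m'}\d u_c^{m''}=[K^{r-2-m'-m''}]\,\d_b\d_c\beta$, and this vanishes for $m'+m''\leq r-3$. So the first and the fourth terms give $(H_1-\hbar H_2/2)\Phi$. By~(\ref{Vt}), the second term gives $-\bN\,\d\Phi/\d t$.
\end{proof}

\subsection{Polynomial solutions}\label{unique}

We say that a series in the $u^m_a$ without terms of weight zero is \emph{of polynomial type} if its derivatives $\d^n/\d u^{m_1}_{a_1}\cdots\d u_{a_n}^{m_n}$ at $u=0$, for $\sum a_i>0$, are given by polynomials in the $a_i$ of uniformly bounded degree. The series $\Psi_g$ and $\Phi_g$ are of this type, with the bound $2g$.

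\begin{lemma}\label{lem-unique}
Let $F$ be a scalar series of polynomial type such that $\bN\,\d F/\d t=H_1F$. If $F$ has no linear terms, then $F=0$.
\end{lemma}

\begin{proof}
Assume that $F\neq0$. We evaluate the derivatives $\d^nF/\d u^{m_1}_{a_1}\cdots\d u_{a_n}^{m_n}$ at the point where all variables except $t$ vanish. They form a series $y\in(\C^{r-1})^{\otimes n}[[t]]$ which is a polynomial in $a_1,\dots,a_n$. For the least $n$ with $y\neq0$, the equation gives
\begin{equation}\label{ode}
(a_1+\dots+a_n)\frac{dy}{dt}=\sum_{i=1}^na_iC_iy.
\end{equation}
Here $C_i$ is the following operator $C$ acting on the $i$th factor: $(Cy)_m=y_{m+1}$ for $m<r-2$, and $(Cy)_{r-2}=-ty_0$. If $n=1$, then $y(0)=0$, and hence $y=0$. So $n\geq2$.

Equation~(\ref{ode}) holds for all complex $a_i$. It is homogeneous in the $a_i$, so we may assume that $y$ is homogeneous too. We restrict it to a generic line $a_i=\alpha_is+\alpha_i'$ in the hyperplane $\sum a_i=1$. Then $y\neq0$, the $a_i(s)$ are nonconstant and have distinct zeros, and $\sum\alpha_i\zeta_i\neq0$ for any $(r-1)$th roots of unity $\zeta_i$ which are not all equal.

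Put $t=-\tau^{2r-2}$. The function $X^r/r+tX$ has critical points $X_\zeta=\zeta\tau^2$, $\zeta^{r-1}=1$. The critical values $v_\zeta=(1-1/r)tX_\zeta$ are distinct, and $dv_\zeta/dt=X_\zeta$. The integrals $\int X^me^{\lambda(X^r/r+tX)}dX$ solve the system $dy/dt=\lambda Cy$. Their stationary phase expansions give formal solutions $e^{\lambda v_\zeta}y_\zeta(\lambda)$, where
\begin{equation*}
y_\zeta(\lambda)_m=X_\zeta^m\,\tau^{2-r}A_m\Big(\frac1{\lambda v_\zeta}\Big),\qquad A_m(w)\in1+w\,\C[[w]].
\end{equation*}

The vectors $y_{\zeta_1}(a_1)\otimes\dots\otimes y_{\zeta_n}(a_n)$ form a basis over the field $\C((\tau))((1/s))$, since their leading terms do. The coordinates $f$ of $y$ in this basis satisfy $df/dt=(\sum a_iX_{\zeta_i})f$. The highest power of $s$ shows that $f=0$ unless all $\zeta_i$ are equal to the same $\zeta$. In this case, $f=\gamma_\zeta(s)e^{v_\zeta}$ with $\gamma_\zeta\in\C((1/s))$. At least one $\gamma_\zeta$ is not zero. We have
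\begin{equation*}
y_{0,\dots,0}=\tau^{n(2-r)}\sum_\zeta e^{v_\zeta}\,\gamma_\zeta(s)\prod_{i=1}^nA_0\Big(\frac1{a_i(s)v_\zeta}\Big).
\end{equation*}

The left-hand side is a polynomial in $s$, and the $e^{v_\zeta}$ are linearly independent over $\C(\tau)$. So $\gamma_\zeta(s)\prod A_0(w/a_i(s))$ contains no negative powers of $s$. The coefficient of each power of $s$ in it is a polynomial in $w$. Hence $\prod A_0(w/a_i(s))$ is a polynomial in $w$. But if $j>0$ and $[w^j]A_0\neq0$, then the coefficient of $w^j$ in this product has a pole of order $j$ at the zero of $a_1(s)$. Therefore $A_0$ is a polynomial.

It follows that $e^{v_1}\tau^{2-r}A_0(1/v_1)$ is an actual solution of the equation $d^{r-1}y_0/dt^{r-1}=-ty_0$. Since $r\geq3$, it is unbounded as $t\to0$. But all solutions of this equation are entire. This is a contradiction.
\end{proof}

\subsection{Initial values}\label{initial}

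\begin{lemma}\label{lem-one}
For $g\geq1$, the coefficient of $u_1^m$ is zero both in $\Psi_g$ and in $\Phi_g$.
\end{lemma}

\begin{proof}
The integral of $\Omega_g$ over $\DR_g(1,-1)$ is zero. For $g\geq2$, this follows from $D<g+1\leq2g-1$. For $g=1$, the cycle is the divisor where the two points lie on a rational tail, and $\Omega_1(m)$ on $\oM_{1,1}$ has degree $m/r<1$. The class $\psi_0\DR_g(-1,1)$ is a combination of cycles $\DR_{g_1}(1,-1)\boxtimes\DR_{g_2}(-1,1)$ with $g_1,g_2\geq1$. The component without the point $0$ carries no $\psi$-class, so it contributes zero. This proves the statement for $\Psi_g$.

On $\A_1$, we have $\delta=\delta^+$. So the evaluation at $x=0$, $Z=1$ is $M$-admissible for every $M$. By Lemma~\ref{lem-adm}, it coincides with $\la\cdot\ra_M$. Hence the averages of weight one do not depend on $h$.
\end{proof}

On curves of compact type, the next lemma is proved in~\cite{bdgr1}. The general case is probably known to experts (cf.~\cite{pi}); we include a proof.

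\begin{lemma}\label{lem-push}
Let $g\geq1$, and let $\pi\colon\oM_{g,3}\to\oM_{g,2}$ forget the last point. Then the polynomial $\pi_*\DR_g(-a-b,a,b)$ is divisible by $b^2$.
\end{lemma}

\begin{proof}
We recall Pixton's formula~\cite{jppz}. A weighting modulo $R$ of a stable graph $\Gamma$ assigns a number $w\in\{0,\dots,R-1\}$ to each half-edge. Modulo $R$, it equals $a_i$ on the $i$th leg and has zero sum on each edge and at each vertex. For any polynomial $f$ in the weights, $R^{-h^1(\Gamma)}\sum_wf(w)$ is a polynomial in $R$ for large $R$ \cite[Appendix]{jppz}. Its constant term $\Lambda_\Gamma(f)$ is a polynomial in the $a_i$ (\cite[Theorem~4.1]{sp}, \cite{pi}). The class $\DR_g$ is the degree $g$ part of
\begin{equation*}
\sum_\Gamma\frac{1}{|\mathrm{Aut}\,\Gamma|}\,(\iota_\Gamma)_*\Lambda_\Gamma
\Big(\prod_{\mathrm{legs}}e^{a_i^2\psi_i/2}\prod_{\mathrm{edges}}F_q(\psi,\psi')\Big),
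\quad F_q=\frac{1-e^{q(\psi+\psi')}}{\psi+\psi'}.
\end{equation*}
Here $\iota_\Gamma$ is the gluing map, and $q=w(w-R)/2$ for either weight $w$ of the edge.

We fix the graph $\Gamma$ obtained after forgetting the last point. This point lay on a vertex of $\Gamma$, or on a rational bubble inserted into a leg or an edge. Modulo $b^2$, we can omit the factor $e^{b^2\psi/2}$. Then, for a point on a vertex, the string equation gives one term for each half-edge at this vertex. We group this term with the bubble on the corresponding leg or edge.

For the leg $i$, the two terms replace $e^{a_i^2\psi_i/2}$ by
\begin{equation*}
\big(e^{a_i^2\psi_i/2}-e^{(a_i+b)^2\psi_i/2}\big)/\psi_i.
\end{equation*}
Modulo $b^2$, the result is $-a_ib$ times the term of $\Gamma$ in Pixton's sum for $(-a,a)$. The multiplicities of the two legs sum to $-b$. So the legs contribute a multiple of $b^2$.

For an edge, the three terms can be written as one sum over the weightings of the subdivided graph. Let $w_1$ and $w_2\equiv w_1+b$ be the weights of the two parts of the edge, and let $q_1$ and $q_2$ be the corresponding values of $q$. The factor of the edge is replaced by
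\begin{multline*}
\frac{F_{q_2}(\psi,\psi')-F_{q_2}(0,\psi')}{\psi}+\frac{F_{q_1}(\psi,\psi')-F_{q_1}(\psi,0)}{\psi'}\\
+F_{q_1}(\psi,0)F_{q_2}(0,\psi').
\end{multline*}
This expression vanishes at $q_1=q_2$. So does its derivative in $q_2$, which equals $e^{q_2\psi'}(e^{q_1\psi}-e^{q_2\psi})/\psi$. Hence it is divisible by $(q_1-q_2)^2$, and so by $\sigma^2$, where $\sigma=w_2-w_1$.

For $0\leq b<R$, we have $\sigma\in\{b,b-R\}$. Thus $\sigma^2=2b\sigma-b^2-R(\sigma-b)$. Terms with an explicit factor $R$ do not contribute to $\Lambda$. Therefore $\Lambda(\sigma^2f)=2b\Lambda(\sigma f)-b^2\Lambda(f)$. The polynomial $\Lambda(\sigma f)$ vanishes at $b=0$, since then $\sigma=0$. So each edge also contributes a multiple of $b^2$.
\end{proof}

\subsection{End of the proof}\label{end}

The series $\Psi_0$ and $\Phi_0$ have the same linear terms $\sum u_a^me_m$. By Lemmas~\ref{lem-geom}, \ref{lem-matr}, and~\ref{lem-unique}, they are equal.

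Let $g\geq1$, and suppose that $\Psi_{g-1}=\Phi_{g-1}$. Then $F=\Psi_g-\Phi_g$ satisfies $\bN\,\d F/\d t=H_1F$. We write its linear terms as $\sum u_a^m\,c(a)e_m$, where $c$ is a polynomial with matrix coefficients. The series $c(\bN)\Psi_0$ is a solution of polynomial type with the same linear terms. By Lemma~\ref{lem-unique}, $F=c(\bN)\Psi_0$. In particular,
\begin{equation}\label{cab}
\frac{\d^2F}{\d u_a^m\d u_b^0}\Big|_{u=0}=c(a+b)e_m.
\end{equation}

The left-hand side has no term linear in $b$. Indeed, the comparison of $\psi_0$ with $\pi^*\psi_0$ gives
\begin{multline*}
I_g\big(m_0;(m,a),(0,b)\big)=I_g\big(m_0;(m,a)\big)\\
+\int_{\pi_*\DR_g(-a-b,a,b)}\frac{\Omega_g(m_0,m)}{1-\psi_0},
\end{multline*}
and the last term is divisible by $b^2$ by Lemma~\ref{lem-push}. On the other side, a point with label $0$ and multiplicity $b$ multiplies $\Theta$ by $\tr e^{bQ}$. This is $1+O(b^2)$, since $\tr Q=0$.

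So~(\ref{cab}) shows that $c$ is constant. By Lemma~\ref{lem-one}, $c(1)=0$. Hence $F=0$, and Theorem~\ref{thm1} is proved.

\section{Proof of Theorem~\ref{thm2}}

We fix $N,\nu\geq1$ and put $M=-\nu N$. We evaluate $T_d(\alpha)$ on the matrices~(\ref{cauchy}), normalizing the trace as $\Tr/M$ if $\alpha\neq\emptyset$ and as $\Tr/N$ if $\alpha=\emptyset$. This is the rule used in $\Theta_\nu$. We abbreviate $[\rho_1\cdots\rho_N]$ to $[\rho]$ and define
\begin{equation*}
\vphi(F)=\Res\big(\Delta^\nu[\rho]F\big),\qquad F\in\A_N.
\end{equation*}
By Cauchy's formula, $\det Z=\rho_1\cdots\rho_N\Delta$.

\subsection{The residue is admissible}

\begin{lemma}\label{lem-res}
The form $\vphi$ is $M$-admissible.
\end{lemma}

\begin{proof}
The first elements in~(\ref{adm}) vanish on any matrices. Next, $(Z-[x,Z])_{ij}=\rho_j$ is a matrix of rank one. By Lemma~\ref{lem-rank}, the derivation $\delta$ of $\A$ acts as $Z\mapsto Zx$, that is, as $\rho_j\mapsto x_j\rho_j$. So $[\rho]\delta F=(\sum x_j)[\rho]F$, which vanishes on our hyperplane.

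For the last relation, we first treat the $x_i$ as independent variables. The $x_i$ and $\rho_i$ are local coordinates on the space of pairs $(x,Z)\in T^*GL_N$ with $Z-[x,Z]$ of rank one, taken up to conjugation. This space is a symplectic reduction~\cite{kks}; the coordinates go back to~\cite{ru}. The Hamiltonian field of $x_i$ is $\pm\rho_i\,\d/\d\rho_i$. Hence the Liouville form is proportional to $\prod dx_i\,d\rho_i/\rho_i$. Let $\widetilde\delta_c$ be the vector field $x\mapsto Z^c$, $Z\mapsto0$. It is Hamiltonian, so it preserves this form. It also preserves $\det Z$, and $\widetilde\delta_cx_i=(Z^c)_{ii}$.

Let $F=F_+F_0$ be a monomial of weight $N-c$, where $F_0$ collects the factors without entries. Our normalizations give
\begin{equation}\label{norm}
\widetilde\delta_cF_+=\delta_cF_+,\qquad \widetilde\delta_cF_0=-\nu\,\delta_cF_0.
\end{equation}
Consider the following vector field in the variables $x_i$:
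\begin{equation*}
\Xi=\sum_i[\rho]\big((Z^c)_{ii}F_+\big)\frac\d{\d x_i}
=\sum_{|I|=c}t_I\cdot\Big(\Big[\prod_{j\notin I}\rho_j\Big]F_+\Big)\sum_{i\in I}\frac\d{\d x_i}.
\end{equation*}
Here $t_I$ is the sum, over the cyclic orders on $I$, of the products of $1/(1-x_i+x_j)$ along the cycle. It is invariant under a common shift of the $x_i$, $i\in I$. The second factor does not depend on these variables. So $\dv\Xi=0$.

The divergence of $(F_+/\det Z)\,\widetilde\delta_c$ with respect to the Liouville form is $\widetilde\delta_cF_+/\det Z$. We take the constant term in $\rho$. The derivatives $\rho_i\,\d/\d\rho_i$ drop out, and we get $\dv(\Xi/\Delta)=[\rho]\widetilde\delta_cF_+/\Delta$. So $[\rho]\widetilde\delta_cF_+=-\Xi(\log\Delta)$. Also $\Xi(F_0)=[\rho](F_+\widetilde\delta_cF_0)$. Together with~(\ref{norm}), this gives
\begin{equation}\label{div}
\dv(F_0\Delta^\nu\,\Xi)=-\nu\Delta^\nu[\rho]\,\delta_cF.
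\end{equation}

We write the left-hand side in the coordinates $s_i$ and $\bar x=\sum x_i/N$. The derivatives in the $s_i$ have no residue. The derivative in $\bar x$ acts as $\delta_0$, and $\Xi(\bar x)=-\nu[\rho](T_0(c)F_+)$. So the residue of~(\ref{div}) is the required equality $\vphi(T_0(c)\delta_0F)=\vphi(\delta_cF)$.
\end{proof}

\subsection{The normalization}

By Lemmas~\ref{lem-adm} and~\ref{lem-res}, $\vphi(F)=p_F(-\nu N)\,\vphi(T_0(N))$. Here $p_F=1$ for every monomial of degree zero. Put $\kappa_\nu=\Res\Delta^\nu$. Since $\Tr Z=\sum\rho_i$, we have
\begin{equation*}
\vphi(T_0(N))=\vphi\big(T_0(1)^N\big)=N!\,\kappa_\nu/M^N.
\end{equation*}
Newton's formula writes $\det Z$ as a polynomial in the $\Tr Z^a=MT_0(a)$. When all $T_0(a)=1$, this polynomial equals $\binom MN$. Hence
\begin{equation*}
\kappa_{\nu+1}=\vphi(\det Z)=\binom MN\frac{N!\,\kappa_\nu}{M^N}
=\frac{(N\nu+N-1)!}{(N\nu-1)!\,(N\nu)^N}\,\kappa_\nu.
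\end{equation*}
In the determinant $\Delta=\det\big(1/(1-x_i+x_j)\big)$, only one permutation has poles in all the $s_i$. It is an $N$-cycle, and it gives $\kappa_1=1/N$. By induction on $\nu$,
\begin{equation*}
\kappa_\nu=\frac{(N\nu-1)!}{N!\,((\nu-1)!)^NN^{N(\nu-1)}},\qquad
p_F(-\nu N)=\frac{(-1)^N(\nu!)^NN^{N\nu}}{(N\nu-1)!}\,\vphi(F).
\end{equation*}

We take $F=[h^{2g}]E_{m_0}\Theta\in\A_N$. Then $p_F$ has degree at most $g$. By Theorem~\ref{thm1} and Lagrange interpolation,
\begin{equation*}
I_g=(-1)^g[M^g]p_F=\frac1{N^g}\sum_{\nu=1}^{g+1}\frac{(-1)^{g+1-\nu}\,p_F(-\nu N)}{(\nu-1)!\,(g+1-\nu)!}.
\end{equation*}
This proves Theorem~\ref{thm2}.

\section{A formula for several $\psi$-classes}

\subsection{The formula}

Consider polynomials in variables $p_k^m$, where $k\geq1$ and $0\leq m\leq r-2$. We put $p_{-k}^m=k\,\d/\d p_k^{r-2-m}$. Colons mean that all derivatives stand on the right. For $a\neq0$, we define
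\begin{multline*}
G_a^m(z)=\frac{p_{-a}^{r-2-m}}z\\
+\sum\frac1{l!}\Big(\int_{\DR_g(a,b_1,\dots,b_l)}\frac{W_g(m,q_1,\dots,q_l)}{1-z\psi_0}\Big)
:\!p_{b_1}^{q_1}\cdots p_{b_l}^{q_l}\!:.
\end{multline*}
The sum is over $g$ and $l$ with $2g-1+l>0$, all labels $q_i$, and all nonzero $b_i$ with $\sum b_i=-a$. Every coefficient here is given by Theorem~\ref{thm1}. By dimension, each power of $z$ involves only finitely many genera. So its coefficient is a well-defined operator on polynomials. For an operator $A$, by $(A)_0$ we denote the constant term of $A\cdot1$.

\begin{theorem}\label{thm3}
Let $a_1,\dots,a_n$ be nonzero integers with zero sum. Put $G_i=G_{a_i}^{m_i}(z_i)$ and $\mu_i=a_i/z_i$. Then
\begin{equation*}
\sum_{g\geq0}\int_{\DR_g(a_1,\dots,a_n)}\frac{W_g(m_1,\dots,m_n)}{\prod_{i=1}^n(1-z_i\psi_i)}
=\sum_{\sigma\in S_n}\frac{(G_{\sigma(1)}\cdots G_{\sigma(n)})_0}{\prod_{i=1}^{n-1}(\mu_{\sigma(i)}-\mu_{\sigma(i+1)})}.
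\end{equation*}
For $n=2$, the term of genus zero on the left means $\delta_{m_1+m_2,r-2}/(z_1+z_2)$.
\end{theorem}

Each monomial in the $z_i$ occurs in only one genus. The integrals with some $a_i=0$ follow by polynomiality.

\subsection{Proof}

We move $\psi$-classes by means of~(\ref{split2}), as is done for $r=2$ in~\cite{bssz}.

For a nonempty $I\subset\{1,\dots,n\}$, we define $F'_I$ in the same way as the sum in $G_a^m$, but with the distinguished point replaced by the points $i\in I$. Each of them has its own $a_i$, $m_i$, and factor $1/(1-z_i\psi_i)$. All stable terms with $l\geq0$ are included. We put $F_{\{i\}}=G_i$,
\begin{equation*}
F_{\{s,t\}}=F'_{\{s,t\}}+\frac{\delta_{a_s+a_t,0}\,\delta_{m_s+m_t,r-2}}{z_s+z_t},
\end{equation*}
and $F_I=F_I'$ for $|I|\geq3$.

Take distinct $s,t\in I$ and integrate~(\ref{split2}) against $W_g/\prod(1-z_i\psi_i)$. Gluing at $p$ nodes with the weight $k_1\cdots k_p/p!$ corresponds to the term with $p$ contractions in a product of two operators. So
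\begin{equation*}
\mu_s\big(F_I'-F_I'|_{z_s=0}\big)-\mu_t\big(F_I'-F_I'|_{z_t=0}\big)=\sum[F_J',F_L'],
\end{equation*}
where the sum is over $I=J\sqcup L$ with $s\in J$ and $t\in L$. We have $\mu_sF'_I|_{z_s=0}=[p_{-a_s}^{r-2-m_s}/z_s,F'_{I\setminus s}]$, and similarly for $t$. If $I=\{s,t\}$, then the commutator of the two polar terms is $\mu_s-\mu_t$ times the constant added to $F'_I$. Hence
\begin{equation}\label{comm}
(\mu_s-\mu_t)F_I=\sum[F_J,F_L].
\end{equation}

We claim that $F_I$ is the sum of the terms
\begin{equation*}
\frac{G_{i_1}\cdots G_{i_k}}{(\mu_{i_1}-\mu_{i_2})\cdots(\mu_{i_{k-1}}-\mu_{i_k})}
\end{equation*}
over all orders $(i_1,\dots,i_k)$ on $I$. Suppose that this is known for smaller sets. Then such a term appears on the right of~(\ref{comm}) once for each cut of the word between $s$ and $t$. The cut after $i_j$ gives the factor $\pm(\mu_{i_j}-\mu_{i_{j+1}})$, with the plus sign if $s$ precedes $t$. These factors sum to $\mu_s-\mu_t$, which proves the claim. The theorem is the resulting formula for $(F_{\{1,\dots,n\}})_0$.

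\appendix

\section{Independent check of the formulas}

\subsection{Calculations in degree $2$}

Let $n=1$ and $a_1=2$. Put $\sigma=x_2-x_1$. Then $[\rho]\Tr(Z^2f(x))=(f(x_1)+f(x_2))/(1-\sigma^2)$. The residue at $\sigma=1$ of $\sigma^{2\nu+2g}/(\sigma^2-1)^{\nu+1}$ is $\frac12\binom{\nu+g-1/2}{\nu}$. After division by its value for $g=0$, it is a polynomial in $\nu$ with the leading term $(2\nu)^g/(2g-1)!!$. So, with $X_\pm=X\pm\sigma/2$,
\begin{multline*}
I_g\big(m_0;(m,2)\big)\\
=\frac{[\sigma^{2g}]}{(2g-1)!!}\,
E_{m_0}\Big(\frac{X_+^m+X_-^m}2\exp\frac{X_+^r+X_-^r-2X^r}{2r}\Big).
\end{multline*}

For $r=4$, $g=1$, and $m_0=m=2$, we get $E_2(1/4+3X^4/8)=-1/8$. Here $D=1$, so the integral of Witten's class is $1/32$. This is the value $\widehat S_1(\eta_{2,2}\eta_{2,-2})$ found in~\cite{sh}.

For $r=3$, the formula becomes $I_g=E_{m_0}(X^{g+m})/(2^g(2g)!)$. It gives
\begin{equation*}
S^2_{2,1}(\eta_{1,2})=\frac1{2^5\cdot3^2},\qquad S^4_{3,1}(\eta_{0,2})=\frac1{2^7\cdot3^3\cdot5}.
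\end{equation*}
Both numbers agree with the appendix of~\cite{sh}.

\subsection{A calculation in genus one}

Let $r=6$, $g=1$, $m_0=m_1=m_2=4$, and $(a_1,a_2)=(a,b)$. Here the factor $V_{\{1,2\}}$ is not zero. Put $A=(a^2+b^2-1)/12$. The averages of degree two are
\begin{equation*}
\la T_2(a)T_0(b)\ra_M=\la T_2(a,b)\ra_M=\la T_2(\emptyset)T_0(a)T_0(b)\ra_M=(1-M)A
\end{equation*}
and $\la T_1(a)T_1(b)\ra_M=(M-1)ab/12$. Theorem~\ref{thm1} gives
\begin{equation*}
I_1=E_4\Big(\big(12A-\tfrac43ab\big)X^6+\tfrac52AX^{12}+3A+\tfrac{15}2\big(A+\tfrac{ab}6\big)X^6\Big).
\end{equation*}
Since $E_4(X^6)=-1$ and $E_4(X^{12})=7$, we get $I_1=(a^2+ab+b^2-1)/12$. Here $D=2$. After division by $36$, this is the value given by \cite[Theorem~2]{sz}.

\end{document}
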